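# EXACT MINIMAX RATES FOR SUPPORT VECTOR MACHINES USING GAUSSIAN KERNELS

Claude

*Autonomous unpublished manuscript*

We determine, up to constant factors, the minimax excess classification risk under Tsybakov's noise assumption and the geometric noise assumption of Steinwart and Scovel, for all values of both exponents and at every confidence level. Support vector machines (SVMs) with hinge loss and Gaussian kernel attain it, with or without offset, and with no loss in the exponent and no logarithmic factor. Hold-out selection of the parameters retains this accuracy. Without offset, the result extends to inputs of any box-counting dimension. The main tool is a logarithm-free oracle inequality for hinge risk minimization in finite dimension.

**1. Introduction.** Steinwart and Scovel [15] showed that Gaussian SVMs can learn faster than $n^{-1/2}$ without any smoothness of the distribution, and they asked whether their rates are optimal. Later work improved these rates, but always left a gap to the lower bounds that grows with the sample size. The purpose of this paper is to close that gap.

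To describe the problem, let $X$ be a compact subset of the closed unit ball $\mathbb B$ of $\mathbb R^d$, let $Y:=\{-1,1\}$, and let $P$ be a distribution on $X\times Y$. A *classifier* turns a sample $T=((x_1,y_1),\dots,(x_n,y_n))$ with law $P^n$ into a function $f_T:X\to\mathbb R$. We write $\eta(x):=P(y=1|x)$ and $f_P:=\operatorname{sign}(2\eta-1)$, with $\operatorname{sign}0:=1$. The *excess risk* of $f$ is
$$\mathcal E_P(f):=P(\operatorname{sign}f(x)\ne y)-P(f_P(x)\ne y).$$
For Tsybakov noise exponent $q$ and geometric noise exponent $\alpha$, Theorem 2.8 of [15] bounds this quantity for the SVM by $Cs^2n^{-\beta_0+\varepsilon}$ with probability $1-e^{-s}$, for every $\varepsilon>0$. Here $\beta_0=\alpha/(2\alpha+1)$ if $\alpha\le(q+2)/(2q)$, and $\beta_0=2\alpha(q+1)/(2\alpha(q+2)+3q+4)$ otherwise.

Steinwart and Christmann ([13], Section 8.3) raised $\beta_0$ to
$$\beta=\frac{\alpha(q+1)}{\alpha(q+2)+q+1}\tag{1}$$
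and obtained adaptivity, still with the loss $n^\varepsilon$. The best bounds we know of are due to Hamm and Steinwart [9]. For SVMs without offset they replace $n^\varepsilon$ by a power of $\log n$ and the ambient dimension by the box-counting dimension. They also show optimality up to logarithms for part of the parameter range. Faster rates are known under additional assumptions on the decision boundary [3]. Chen and Feng [6] recently gave Gaussian SVM bounds and minimax benchmarks for transfer classification; their general Gaussian bound also has a small loss in the exponent.

We prove that on $X=\mathbb B$ the optimal accuracy at confidence $1-e^{-s}$, $1\le s\le n$, is of the exact order
$$n^{-\beta}+(s/n)^{(q+1)/(q+2)},$$
and that Gaussian SVMs attain it. Two logarithms have to be removed. The first comes from the capacity of the Gaussian kernel, and it cancels for a suitable choice of width and regularization. The second is the logarithm of Vapnik–Chervonenkis theory. It was removed for the hard-margin SVM on separable data by Bousquet, Hanneke, Moran and Zhivotovskiy [5]. For $0<q<\infty$ it was removed by Hanneke, Wang and Xu [10] for minimizers of the empirical classification error over a class containing $f_P$. Neither result applies to the hinge loss with noisy labels and an approximation error. We treat this case by combining convexity with volume inequalities for convex bodies.

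Section 2 contains the definitions and results. Section 3 proves two approximation properties of Gaussian kernels. Section 4 studies volumes of random sublevel sets, and Section 5 derives the oracle inequality from them. The upper bounds are proved in Section 6 and the lower bound in Section 7.

**2. Definitions and main results.** We first fix notation. Sections 2.2–2.4 state the three ingredients of the analysis, and Section 2.5 presents the learning rates.

2.1. *Kernels, SVMs and notation.* Let $H_\sigma$ be the reproducing kernel Hilbert space (RKHS) on $\mathbb R^d$ of $k_\sigma(x,x')=\exp(-\sigma^2|x-x'|^2)$. Its norm $\|\cdot\|$ dominates the supremum norm. Let $l(y,t):=(1-yt)_+$ be the hinge loss. We write $\mathcal R_{l,P}(f)$ and $\mathcal R_{l,T}(f)$ for the true and empirical hinge risks, and $\mathcal R_{l,P}:=\mathcal R_{l,P}(f_P)$ for the smallest hinge risk.

The *SVM without offset* minimizes $\lambda\|f\|^2+\mathcal R_{l,T}(f)$ over $H_\sigma$. The *SVM with offset* returns $f+b$, where $(f,b)$ is any minimizer of $\lambda\|f\|^2+\mathcal R_{l,T}(f+b)$ over $H_\sigma\times\mathbb R$. As in [15], $b$ is the common label if all labels agree.

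Put $h:=|2\eta-1|$, $d\mu:=h\,dP_X$ and $P_\delta:=P_X(h<\delta)$. Then $\mathcal E_P(f)=\mu(\operatorname{sign}f\ne f_P)$. For $|f|\le1$ we also have Zhang's identity $\mathcal R_{l,P}(f)-\mathcal R_{l,P}=\int|f-f_P|\,d\mu$; see [15], equation (24). The volume of a set $K$ is denoted by $|K|$.

2.2. *Finite-dimensional approximation of Gaussian RKHSs.* Let $N_X(t)$ be the least number of closed balls of radius $t$ that cover $X$. We assume that for some $0<\varrho\le d$,
$$N_X(t)\le C_Xt^{-\varrho},\qquad0<t\le1.\tag{2}$$
This always holds with $\varrho=d$, which is the setting of [15].

THEOREM 2.1. *For $\sigma>0$ and $L\ge1$ there is a subspace $V\subset H_\sigma$ with $\dim V\le N_X(\sqrt L/\sigma)(7L)^d$ whose orthogonal projection $\Pi$ satisfies $|f(x)-\Pi f(x)|\le e^{-L}\|f\|$ for all $f\in H_\sigma$ and $x\in X$.*

2.3. *The noise assumptions.* Let $X_1:=\{\eta>1/2\}$ and $X_{-1}:=\{\eta<1/2\}$. For $x\in X_{\pm1}$ let $\tau_x$ be the distance from $x$ to $X_{\mp1}$, and let $\tau_x:=0$ elsewhere.

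DEFINITION 2.2. For $q\in[0,\infty]$, $\alpha\in(0,\infty)$ and $A,B\ge1$, the class $\mathcal P$ consists of all $P$ such that, for some version of $\eta$ and all $t>0$,
$$P_X(h<t)\le(At)^q\qquad\text{and}\qquad\mu(\tau_x<t)\le(Bt)^{\alpha d}.\tag{3}$$
For $q=\infty$ the first condition means that $h\ge1/A$ almost surely.

Up to the constant, the second condition is equivalent to the integral condition $\int e^{-\tau_x^2/t}d\mu\le Ct^{\alpha d/2}$ of [15]. One direction is Markov's inequality and the other is integration by parts. In [15] the distance to $\{\eta=1/2\}$ also enters $\tau_x$. That makes the assumption stronger, so our upper bounds apply to it. Our lower bound uses distributions for which this set is empty, so it applies as well.

Let $\theta:=(q+1)/(q+2)$, with $\theta:=1$ for $q=\infty$. For $0<\kappa\le1$, the choice $\delta:=A^{-1}\kappa^{1/(q+2)}$ gives
$$\kappa/\delta+\delta P_\delta\le2A\kappa^\theta.\tag{4}$$

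In the next result the resolution $\omega$ of the approximation is decoupled from the kernel parameter $\sigma$.

THEOREM 2.3. *For $P\in\mathcal P$ and $\sigma,\omega>0$ there is an $f_0\in H_\sigma$ with $|f_0|\le1$,*
$$\|f_0\|^2\le C\sigma^de^{\omega^2/(4\sigma^2)}\qquad\text{and}\qquad\mathcal R_{l,P}(f_0)-\mathcal R_{l,P}\le C\omega^{-\alpha d},$$
*where $C$ depends only on $d$, $\alpha$ and $B$.*

2.4. *An oracle inequality without logarithms.* Let $\Phi:X\to\mathbb R^D$ be bounded and measurable, and put $f_w:=\langle w,\Phi(\cdot)\rangle$. Let $\Upsilon:\mathbb R^D\to[0,\infty)$ be strictly convex and *coercive*, that is, $\Upsilon(w)\to\infty$ as $|w|\to\infty$. Denote by $w_T$ the minimizer of $\Upsilon(w)+\mathcal R_{l,T}(f_w)$.

THEOREM 2.4. *Let $P$ be any distribution, let $w_0$ satisfy $l(y,f_{w_0}(x))\le3$ almost surely, and put $a:=\Upsilon(w_0)+\mathcal R_{l,P}(f_{w_0})-\mathcal R_{l,P}$. For all $n\ge1$, $s\ge1$ and $0<\delta\le1$, with probability at least $1-e^{-s}$,*
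$$\mu\big(f_Pf_{w_T}\le\tfrac12\big)\le C\Big(a+\frac{D+s}{n\delta}+\delta P_\delta\Big),$$
*where $C$ is an absolute constant. The left-hand side dominates $\mathcal E_P(f_{w_T})$.*

2.5. *Learning rates.* Define
$$\beta:=\frac{\alpha d\,\theta}{\alpha d+\varrho\,\theta},\qquad\tilde n:=\frac n{(\log n)^{d-\varrho}}.$$
For $\varrho=d$, the exponent $\beta$ is that of (1), and $\tilde n=n$.

THEOREM 2.5. *Assume (2). For all $P\in\mathcal P$, $n\ge3$ and $s\ge1$, each of the following bounds holds with probability at least $1-e^{-s}$.*

(i) *Fix $\iota>d/\varrho$, and let $\lambda_n:=n^{-\iota}$ and $\sigma_n:=\tilde n^{\beta/(\alpha d)}/\sqrt{\log n}$. Then the SVM, with or without offset, satisfies*
$$\mathcal E_P(f_T)\le C\big(\tilde n^{-\beta}+(s/n)^\theta\big).$$

(ii) *Let $\lambda_n:=1$ and $\sigma_n:=n^{\beta/(\alpha d)}$. Then the SVM without offset satisfies*
$$\mathcal E_P(f_T)\le C\big(n^{-\beta}+(s/n)^\theta\big).$$

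*The constant $C$ depends only on $d,\varrho,C_X,q,\alpha,A,B$ and $\iota$. Both statements remain true if $\lambda_n$ and $\sigma_n$ are changed by factors in $[1/2,2]$.*

THEOREM 2.6. *Suppose that $N_X(t)\ge c_Xt^{-\varrho}$ for $0<t\le1$ and some $c_X>0$, and that $B\ge4/\operatorname{diam}X$. There is a $c>0$ such that for all $n\ge1$, all $s\ge1$ and every classifier, some $P\in\mathcal P$ satisfies*
$$P^n\Big(\mathcal E_P(f_T)\ge c\big(n^{-\beta}+\min\{1,s/n\}^\theta\big)\Big)>e^{-s}.$$

The parameters can be chosen from the data. The *hold-out SVM* trains on the first $\lceil n/2\rceil$ samples for all $\lambda^{-1},\sigma\in\{2^j:0\le j\le(\log n)^2\}$. It returns a candidate with the fewest classification errors on the remaining samples.

COROLLARY 2.7. *Under (2), the hold-out SVM without offset satisfies the bound of Theorem 2.5(ii), and the hold-out SVM with offset satisfies that of Theorem 2.5(i).*

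REMARK 2.8. For $X=\mathbb B$ and $B\ge2$, the upper and lower bounds match for both SVMs and all $q,\alpha,n,s$. This settles the question in Remark 2.13 of [15]. Integrating over $s$ shows that the minimax expected excess risk is of exact order $n^{-\beta}$. If $P$ has every finite geometric noise exponent, Corollary 2.7 gives the rate $n^{-\theta+\varepsilon}$ for all $\varepsilon>0$.

REMARK 2.9. The usual analysis approximates $f_P$ with frequencies up to $\sigma$, but pays in the estimation error for frequencies up to $\sigma\sqrt{\log n}$. In part (i) the regularization is weak enough to use all these frequencies. Related trade-offs appear for Gaussian process priors [17] and in least squares regression [11].

REMARK 2.10. In part (ii) the regularization is so strong that the SVM coincides with the classical kernel rule, and the proof is much shorter. That proof does not extend to an offset or to $\lambda\to0$. Part (i) is the direct counterpart of the theorem in [15].

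REMARK 2.11. Two questions remain open here. We do not know whether the factor $(\log n)^{(d-\varrho)\beta}$ in part (i) can be removed for the SVM with offset when $\varrho<d$. Nor do we know whether the customary tuning, in which $\lambda\sigma^d$ and $\sigma^{-\alpha d}$ are both of order $n^{-\beta}$, is exactly optimal.

**3. Proofs of Theorems 2.1 and 2.3.** Both proofs rest on explicit descriptions of $H_\sigma$.

PROOF OF THEOREM 2.1. By [14] and translation invariance, for every $c\in\mathbb R^d$ the functions
$$e_{\nu,c}(x):=\sqrt{(2\sigma^2)^{|\nu|}/\nu!}\;(x-c)^\nu e^{-\sigma^2|x-c|^2},\qquad\nu\in\mathbb N_0^d,$$
form an orthonormal basis of $H_\sigma$. Cover $X$ by $N_X(\sqrt L/\sigma)$ balls of radius $\sqrt L/\sigma$. Let $V$ be spanned by the $e_{\nu,c}$ with $c$ a center and $|\nu|<N:=\lceil6L\rceil$. The dimension bound is clear.

For $x\in X$ choose a center with $t:=2\sigma^2|x-c|^2\le2L$. The squared distance from $k_\sigma(x,\cdot)$ to $V$ is at most
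$$\sum_{|\nu|\ge N}e_{\nu,c}(x)^2=e^{-t}\sum_{j\ge N}\frac{t^j}{j!}\le e^{-N+(e-1)t}\le e^{-2L}.$$
The reproducing property gives the assertion. □

PROOF OF THEOREM 2.3. We may assume $\mu\ne0$. Define
$$\tilde f:=\mathbf 1_{2\mathbb B}\cdot\operatorname{sign}\big(\operatorname{dist}(\cdot,X_{-1})-\operatorname{dist}(\cdot,X_1)\big).$$
For $x\in X_{\pm1}$ we have $\tilde f=f_P(x)$ on the open ball about $x$ of radius $r_x:=\min\{\tau_x/2,1\}$. By (3), $\mu(r_x\le t)\le(2Bt)^{\alpha d}$ for all $t\ge0$.

Fix a Schwartz function $\psi\ge0$ with integral 1 whose Fourier transform is supported in $\mathbb B$. The normalized squared modulus of the inverse transform of a smooth bump in $\mathbb B/2$ is such a function. Put $f_0(x):=\int\psi(z)\tilde f(x-z/\omega)\,dz$. Then $|f_0|\le1$ and
$$\int|f_0-f_P|\,d\mu\le2\int\psi(z)\,\mu(r_x\le|z|/\omega)\,dz\le2(2B/\omega)^{\alpha d}\int\psi(z)|z|^{\alpha d}dz.$$
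The RKHS norm is given by
$$\|f\|^2=(2\pi)^{-d}(\sigma^2/\pi)^{d/2}\int|\hat f(\zeta)|^2e^{|\zeta|^2/(4\sigma^2)}d\zeta;$$
see [18], Theorem 10.12. Since $\hat f_0$ vanishes outside $\omega\mathbb B$ and $\|f_0\|_{L_2}^2\le|2\mathbb B|$, Plancherel's theorem completes the proof. □

**4. Volumes of random sublevel sets.** We show that a sublevel set of a sum of convex functions is determined, in volume, by a fraction of the summands. We then convert this fact into a change-of-measure inequality.

We use three results of convex geometry. For a convex body $K\subset\mathbb R^D$, the Rogers–Shephard inequality gives $|K-K|\le4^D|K|$. For a symmetric convex body $G$ with polar $G^\circ$, the Bourgain–Milman and Blaschke–Santaló inequalities give
$$c_0^Dv_D^2\le|G|\,|G^\circ|\le v_D^2,\tag{5}$$
where $v_D$ is the volume of the Euclidean unit ball and $c_0>0$ is absolute; see [4, 12]. In this section and the next, all constants are absolute.

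LEMMA 4.1. *Let $m\ge32(D+2)$ be a multiple of 8. Let $\varphi_0,\dots,\varphi_m:\mathbb R^D\to[0,\infty)$ be convex, with $\varphi_0$ coercive, and suppose that $\sum_{i=0}^m\varphi_i(w_0)\le r$ for some $w_0$ and $r>0$. For $I\subset\{1,\dots,m\}$ put*
$$K_I:=\Big\{\varphi_0+\sum_{i\in I}\varphi_i\le2r\Big\},\qquad K:=K_{\{1,\dots,m\}}.$$
*Then $|K_I|\le e^{cm}|K|$ for some $I$ with $m/8$ elements.*

PROOF. Assume $w_0=0$. Each $K_I$ is a convex body with 0 in its interior. Write $\sup_K\zeta:=\max_{w\in K}\langle\zeta,w\rangle$.

Fix $\zeta\ne0$ and a point $w^*$ attaining $\sup_K\zeta$. By the Karush–Kuhn–Tucker theorem, $\sum_{i=0}^m\varphi_i(w^*)=2r$, and after rescaling $\zeta$ we have $\zeta=\sum_{i=0}^mg_i$ with $g_i\in\partial\varphi_i(w^*)$. With $b_i:=\langle g_i,w^*\rangle-\varphi_i(w^*)$ we get
$$\langle g_i,w\rangle\le\varphi_i(w)+b_i\quad\text{for all }w,\qquad\sum_{i=0}^mb_i=\sup\nolimits_K\zeta-2r.$$
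Summing at $w=0$ shows that $r\le\sup_K\zeta$.

Let $\pi$ be a vertex of the nonempty polytope
$$\Big\{\pi\in[0,32]^m:\sum_{i=1}^m\pi_i(g_i,b_i,1)=\sum_{i=1}^m(g_i,b_i,1)\Big\}.$$
At most $D+2$ of its coordinates lie in $(0,32)$, and at most $m/32$ equal 32. So its support has at most $m/16$ elements. If $I$ contains this support and $w\in K_I$, then
$$\langle\zeta,w\rangle\le\varphi_0(w)+\sum_{i=1}^m\pi_i\varphi_i(w)+\sum_{i=0}^mb_i\le62r+\sup\nolimits_K\zeta\le63\sup\nolimits_K\zeta.$$

Applying this to $\zeta$ and $-\zeta$, we find an $I$ with $m/8$ elements and $\sup_{K_I-K_I}\zeta\le63\sup_{K-K}\zeta$. Thus $(K-K)^\circ$ is covered by the sets $63(K_I-K_I)^\circ$, of which there are at most $2^m$. For one of them, $|(K-K)^\circ|\le2^m63^D|(K_I-K_I)^\circ|$. By (5),
$$|K_I|\le|K_I-K_I|\le2^m(63/c_0)^D|K-K|\le2^m(252/c_0)^D|K|.\qquad\square$$

Now let $\varphi_0\ge0$ be convex and coercive. Let $\varphi(w,z)\ge0$ be convex in $w\in\mathbb R^D$ and measurable in $z\in X\times Y$. For $T=(z_1,\dots,z_n)$ put
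$$Q_T(w):=\varphi_0(w)+\sum_{i=1}^n\varphi(w,z_i),\qquad K_T:=\{Q_T\le2r\}.$$
The next lemma is a localized PAC-Bayesian inequality in the spirit of [1]. Its proof adapts the subsampling idea of Clarkson and Shor [7].

LEMMA 4.2. *Let $\gamma,r>0$ with $\gamma r\ge D$. Let $g(w,z)\ge0$ be measurable and satisfy, for all $w$,*
$$g(w,\cdot)\le2e^{-\gamma\varphi(w,\cdot)},\qquad\mathbb E_P\,g(w,\cdot)\le1-\tfrac14\mathbb E_P\big(1-e^{-\gamma\varphi(w,\cdot)}\big).\tag{6}$$
*Then for every $w_0$,*
$$\mathbb E_{T\sim P^n}\bigg[\frac{\mathbf 1\{Q_T(w_0)\le r\}}{|K_T|}\int e^{-\gamma\varphi_0(w)}\prod_{i=1}^ng(w,z_i)\,dw\bigg]\le e^{cD}.$$

PROOF. Put $Z(T):=\int e^{-\gamma Q_T}dw\in(0,\infty)$. Let $I\subset\{1,\dots,n\}$ contain each index independently with probability $1/8$, and let $T_I$ be the corresponding subsample. We first show that
$$\mathbb E_I\,Z(T_I)^{-1}\ge e^{-cD}|K_T|^{-1}\qquad\text{if }Q_T(w_0)\le r.\tag{7}$$

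Let $\|\cdot\|_I$ be the gauge of $K_{T_I}-w_0$. By convexity, $Q_{T_I}(w)\ge r\|w-w_0\|_I$ outside $K_{T_I}$. Hence
$$Z(T_I)\le\big(1+D!\,(\gamma r)^{-D}\big)|K_{T_I}|\le2|K_{T_I}|.$$
We can generate $I$ by assigning the indices independently and uniformly to $m:=32(D+2)$ blocks, and then choosing $m/8$ blocks uniformly at random. Given the blocks, Lemma 4.1 applied to the block sums shows that $|K_{T_I}|\le e^{cm}|K_T|$ with probability at least $2^{-m}$. This proves (7).

Next, adjoin a point $*$ with $\varphi(\cdot,*):=0$, and let $P':=\frac14P+\frac34\delta_*$. Consider the finite measures $\nu_w:=e^{-\gamma\varphi(w,\cdot)}P'$ and $\pi_w:=g(w,\cdot)P$. Averaging the identity $Z(T)/Z(T)=1$ over $T\sim P'^n$ gives
$$1=\int e^{-\gamma\varphi_0(w)}\int Z(T)^{-1}\,d\nu_w^n(T)\,dw.$$
By (6), $\nu_w=\frac18\pi_w+\nu_w'$, where $\nu'_w$ is a nonnegative measure whose mass is at least $7/8$ times that of $\pi_w$.

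Expand the product $\nu_w^n$ according to the set $I$ of coordinates that carry $\frac18\pi_w$. In each term use $Z(T)^{-1}\ge Z(T_I)^{-1}$, and integrate out the other coordinates. This yields
$$\int Z(T)^{-1}d\nu_w^n(T)\ge\int\mathbb E_IZ(T_I)^{-1}\,d\pi_w^n(T).$$
Fubini's theorem and (7) finish the proof. □

**5. Proof of Theorem 2.4.** We compare $w_T$ with a reference point $v$ in a sublevel set. An error of $f_{w_T}$ is either visible at the midpoint $(w_T+v)/2$, or it occurs where $f_v$ exceeds the margin. Section 5.2 treats the first kind of error and Section 5.3 the second.

5.1. *Splitting the hinge loss.* Put
$$u_w:=1-f_Pf_w,\qquad\bar u_w:=\min\{(u_w)_+,2\},\qquad U(w):=\int\bar u_w\,d\mu,\qquad p:=\frac{1-h}2.$$
For $z=(x,y)$, with all functions evaluated at $x$, define
$$\begin{aligned}\varphi(w,z)&:=\frac{h\,(u_w)_++p\,(u_w-2)_+}{1-p},&\xi(z)&:=\frac p{1-p}&&\text{if }y=f_P(x),\\\varphi(w,z)&:=(-u_w)_+,&\xi(z)&:=-1&&\text{otherwise.}\end{aligned}$$
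Since $h+p=1-p$, checking the two cases gives
$$l(y,f_w(x))-l(y,f_P(x))=\varphi(w,z)+\xi(z)\bar u_w(x).$$
The function $\varphi$ is convex in $w$ and satisfies $0\le\varphi\le l(y,f_w(x))$. Moreover, $|\xi|\le1$ and $\mathbb E[\xi|x]=0$.

Take $\varphi_0:=n\Upsilon$, and define $Q_T$ as in Section 4. Put $\Xi_T(w):=\sum_i\xi(z_i)\bar u_w(x_i)$. Then $F_T:=Q_T+\Xi_T$ is strictly convex, and $w_T$ is its minimizer.

LEMMA 5.1. *For $\gamma:=\delta/32$ and either sign, the function*
$$g:=\exp\big(-\gamma\varphi\pm\gamma\xi\bar u_w+\gamma U(w)/8-4\gamma^2P_\delta\big)$$
*satisfies (6).*

PROOF. The first condition holds because $\bar u_w\le2$ and $U\le2$.

For the second, put $\Delta(x):=\mathbb E[1-e^{-\gamma\varphi}|x]$. With conditional probability $1-p$ we have $\varphi\ge h\bar u_w/(1-p)$, and this lower bound is at most 2. Hence $\Delta\ge\gamma h\bar u_w/2$. Since $\xi$ is conditionally centered, $|\mathbb E[\xi e^{-\gamma\varphi}|x]|\le\Delta$. Using $e^t\le1+t+t^2$ for $|t|\le1$, we obtain
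$$\mathbb E\big[e^{-\gamma\varphi\pm\gamma\xi\bar u_w}\big|x\big]\le1-\Delta+2\gamma\Delta+2\gamma^2\bar u_w\le1-\tfrac34\Delta+4\gamma^2\mathbf 1_{\{h<\delta\}}.$$
In the last step we used that $2\gamma^2\bar u_w\le\Delta/8$ if $h\ge\delta$.

With $\bar\Delta:=\mathbb E\Delta\le1$ we have $\gamma U(w)/8\le\bar\Delta/4$. Therefore $\mathbb E_Pg\le e^{-\bar\Delta/2}\le1-\bar\Delta/4$. □

5.2. *Finding many reference points.* Let
$$r:=2na+32(D+s)/\delta+n\delta P_\delta.$$
Then $\gamma r\ge D+s$ and $4n\gamma^2P_\delta\le\gamma r$. We shall bound the left-hand side in Theorem 2.4 by a multiple of $r/n$.

LEMMA 5.2. *With probability at least $1-3e^{-s}$ we have $Q_T(w_0)\le r$, and the set of $v\in K_T$ satisfying*
$$F_T(v)-F_T(w_T)\le c_4r\qquad\text{and}\qquad nU\big((w_T+v)/2\big)\le c_4r\tag{8}$$
*has volume at least $|K_T|/4$.*

PROOF. The variable $\varphi(w_0,\cdot)$ takes values in $[0,3]$, and its mean is the excess hinge risk of $f_{w_0}$. Since $\mathbb Ee^{\varphi/3}\le e^{2\mathbb E\varphi/3}$, we get $Q_T(w_0)\le2na+3s\le r$ with probability at least $1-e^{-s}$.

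By Lemmas 4.2 and 5.1 and Markov's inequality, outside a further event of probability $2e^{-s}$ we have, for both signs,
$$\int\exp\Big(\gamma\big(-Q_T\pm\Xi_T+nU/8\big)\Big)dw\le e^{c_1\gamma r}|K_T|.\tag{9}$$
On $K_T$ we have $Q_T\le2r$. The plus sign therefore shows that $\Xi_T\le(c_1+3)r$ on at least half of $K_T$. With $c_2:=c_1+5$, the set $K':=\{v\in K_T:F_T(v)\le c_2r\}$ thus has volume at least $|K_T|/2$. In particular, $F_T(w_T)\le c_2r$.

Now take the minus sign in (9), and integrate only over $w=(w_T+v)/2$ with $v\in K'$. For such $w$, convexity gives $F_T(w)\le(F_T(w_T)+c_2r)/2$. Hence
$$\int_{K'}\exp\Big(\gamma\big(\tfrac n8U((w_T+v)/2)-\tfrac12F_T(w_T)\big)\Big)dv\le2^De^{(c_1+c_2/2)\gamma r}|K_T|.$$
Since $\gamma r\ge D$, for a suitable $c_3$ we have
$$\tfrac n8U\big((w_T+v)/2\big)-\tfrac12F_T(w_T)\le c_3r$$
on a subset of $K'$ of volume at least $|K_T|/4$. As $U\ge0$ and $F_T(w_T)\le F_T(v)\le c_2r$, both inequalities in (8) follow. □

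5.3. *Errors beyond the margin of the reference point.* For $v\in\mathbb R^D$ put
$$S_v:=\{(x,y):y=f_P(x),\ u_v(x)\le-1/4\}.$$
Only a few of the samples in $S_v$ influence $w_T$.

LEMMA 5.3. *For each $v$ there is a set $\mathcal S$ of at most $D+4(F_T(v)-F_T(w_T))$ indices with the following property. Every $z_i\in S_v$ with $i\notin\mathcal S$ has $u_{w_T}(x_i)\le0$, and deleting any collection of these samples from $F_T$ does not change its minimizer.*

PROOF. Write $F_T(w)=G(w)+\sum_{z_i\in S_v}(u_w(x_i))_+$, where $G$ is strictly convex. By optimality there are subgradients $\nu_i\in[0,1]$ of $t\mapsto t_+$ at $u_{w_T}(x_i)$ such that $w_T$ minimizes
$$\tilde F(w):=G(w)+\sum\nu_iu_w(x_i).$$
Among all choices of subgradients with the same value of $\sum\nu_if_P(x_i)\Phi(x_i)$, take a vertex. Then at most $D$ of the $\nu_i$ lie in $(0,1)$.

Since $G(v)=F_T(v)$, we have
$$F_T(w_T)=\tilde F(w_T)\le\tilde F(v)\le F_T(v)-\tfrac14\sum\nu_i.$$
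So $\mathcal S:=\{i:\nu_i>0\}$ has the stated size. If $\nu_i=0$, then $u_{w_T}(x_i)\le0$. After deleting such terms, the objective still dominates $\tilde F$ and agrees with it at $w_T$. □

We exploit this by the block argument of [5], applied simultaneously for most $v$.

PROOF OF THEOREM 2.4. Let $m$ be the smallest multiple of 8 with $m\ge32(D+2)$ and $m\ge8(D+4c_4r)$. Then $m\le cr$. If $m>n$, the assertion is trivial because $\mu(X)\le1$. Otherwise, split $\{1,\dots,n\}$ into $m$ fixed blocks of size at most $2n/m$.

Let $J$ be a set of at most $m/4$ blocks, so that $n'\ge n/2$ samples lie outside it. Let $T_J$ be the subsample in these blocks, and write $K_J:=K_{T_J}$. For $v\in\mathbb R^D$, delete from $F_T$ all samples that lie outside $J$ and belong to $S_v$. Call the resulting minimizer $w_{J,v}$, and put
$$W_{J,v}:=\{(x,y)\in S_v:u_{w_{J,v}}(x)>0\}.$$
Given $t>0$, call $(J,v)$ *bad* if $P(W_{J,v})\ge t/n$ and no deleted sample lies in $W_{J,v}$.

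We claim that for fixed $(J,v)$,
$$\Pr\big((J,v)\text{ is bad}\,\big|\,T_J\big)\le e^{-t/2}.\tag{10}$$
This is clear if $P(S_v)<t/n$. Otherwise, condition further on which samples are deleted and on the values of all the others. This determines $W_{J,v}$, while the $N$ deleted samples are independent with law $P(\cdot|S_v)$. The conditional probability is therefore at most $(1-t/(nP(S_v)))^N$. Since $N$ is binomial with parameters $n'$ and $P(S_v)$, averaging gives $(1-t/n)^{n'}\le e^{-t/2}$.

The set $K_J$ depends only on $T_J$. By (10), Fubini's theorem and Markov's inequality, with probability at least $1-e^{-s}$,
$$\sum_J\frac{|\{v\in K_J:(J,v)\text{ is bad}\}|}{|K_J|}\le2^me^{s-t/2},\tag{11}$$
where $0/0:=0$.

Assume (11) and the event of Lemma 5.2. Lemma 4.1 gives a set $I$ of $m/8$ blocks with $|K_I|\le e^{cm}|K_T|$. For $J\supset I$ we have $K_T\subset K_J\subset K_I$. So the points $v\in K_T$ for which $(J,v)$ is bad for some $J\supset I$ have volume at most $2^me^{s-t/2+cm}|K_T|$. For $t:=c_5r$ with $c_5$ large enough, this is less than $|K_T|/4$. Hence there is a $v$ that satisfies (8) and for which no pair $(J,v)$ with $J\supset I$ is bad.

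For this $v$, the set $\mathcal S$ of Lemma 5.3 has at most $m/8$ elements. Let $J$ consist of $I$ and the blocks meeting $\mathcal S$. Then $w_{J,v}=w_T$, and no deleted sample lies in $W_{J,v}$. As $(J,v)$ is not bad, $P(W_{J,v})<t/n$. Since $P(y=f_P(x)|x)\ge1/2$, we conclude that
$$P_X\big(u_v\le-\tfrac14,\ u_{w_T}>0\big)\le2c_5r/n.$$
If instead $u_v>-1/4$ and $u_{w_T}\ge1/2$, then $u_{(w_T+v)/2}\ge1/8$. By (8), these points have $\mu$-measure at most $8c_4r/n$.

Altogether, $\mu(u_{w_T}\ge1/2)\le(2c_5+8c_4)r/n$ with probability at least $1-4e^{-s}$. Replacing $s$ by $s+2$ gives the theorem. □

**6. Proofs of Theorem 2.5 and Corollary 2.7.** The two parts of the theorem are treated in Sections 6.1 and 6.2, and the corollary in Section 6.3. Constants now depend on the parameters listed in Theorem 2.5. Since $\mathcal E_P\le1$, we may assume that $n$ exceeds any such constant. We use the identity
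$$\frac{\varrho\beta}{\alpha d}=1-\frac\beta\theta.\tag{12}$$

6.1. *Weak regularization.* We first prove a bound for general parameters.

PROPOSITION 6.1. *Let $P\in\mathcal P$, $0<\lambda\le1/n$, $\sigma,\omega>0$, $s\ge1$ and $L:=4+\frac32\log(1/\lambda)$. With probability at least $1-e^{-s}$, the SVM with or without offset has excess risk at most*
$$C\bigg(\lambda\sigma^de^{\omega^2/(4\sigma^2)}+\omega^{-\alpha d}+\Big(\frac{N_X(\sqrt L/\sigma)L^d+s}n\Big)^\theta\bigg).$$

PROOF. Take $V$ and $\Pi$ from Theorem 2.1, and $f_0$ from Theorem 2.3. We may assume $\lambda\|f_0\|^2\le1$, since otherwise the bound is trivial. As $e^{-L}\le\lambda^{3/2}/32$, we have
$$|f-\Pi f|\le\lambda/32\quad\text{on }X\qquad\text{whenever }\lambda\|f\|^2\le1.\tag{13}$$

Let $J(f):=\lambda\|f\|^2+\mathcal R_{l,T}(f)$ in the case without offset, and $J(f):=\lambda\|f\|^2+\min_b\mathcal R_{l,T}(f+b)$ in the case with offset. The minimizer $f^*$ of $J$ satisfies $\lambda\|f^*\|^2\le1$. By strong convexity,
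$$\lambda\|f-f^*\|^2\le J(f)-J(f^*),\qquad f\in H_\sigma.\tag{14}$$

*Without offset.* Let $g$ minimize $J$ over $V$. By (13), $J(g)\le J(\Pi f^*)\le J(f^*)+\lambda/32$. So (14) gives $|g-f^*|\le1/4$, and every point with $\operatorname{sign}f^*\ne f_P$ has $f_Pg\le1/2$.

Apply Theorem 2.4 on $V$, with $\Upsilon=\lambda\|\cdot\|^2$ and comparison function $\Pi f_0$. By (13), this function is bounded by 2 on $X$, and $a\le\lambda\|f_0\|^2+C\omega^{-\alpha d}+1/n$. Inequality (4) then gives the assertion.

*With offset.* Let $b^*$ be the offset of the SVM, and put $M:=1+2\lambda^{-1/2}$. Then $|b^*|\le1+\|f^*\|_\infty\le M$ by [15], Lemma 6.2. For each sign, let $(g_\pm,b_\pm)\in V\times\mathbb R$ minimize
$$\lambda\|g\|^2+\frac{\lambda}{128M^2}(b\mp M)^2+\mathcal R_{l,T}(g+b).$$
Comparison with $(\Pi f^*,b^*)$ gives $J(g_\pm)\le J(f^*)+\lambda/16$. Hence $\|g_\pm-f^*\|\le1/4$ by (14).

We claim that $b^*\le b_++1/4$. Let $n_+$ be the number of positive labels. The function $b\mapsto n\mathcal R_{l,T}(f+b)$ has left derivative $\#\{i:y_i-f(x_i)<b\}-n_+$. If $n_+=n$, it is nonincreasing, so $b_+\ge M\ge b^*$.

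If $n_+<n$, let $m(f)$ be the $(n_++1)$st smallest of the numbers $y_i-f(x_i)$. The function is nonincreasing up to $m(f)$ and strictly increasing afterwards. Thus $b^*\le m(f^*)$. Since $m(g_+)\le M$, we also have $b_+\ge m(g_+)$. The claim follows from $|m(f^*)-m(g_+)|\le1/4$.

By symmetry $b^*\ge b_--1/4$. Consequently,
$$g_-+b_--\tfrac12\le f^*+b^*\le g_++b_++\tfrac12.$$
Every point with $\operatorname{sign}(f^*+b^*)\ne f_P$ therefore has $f_P\cdot(g_\pm+b_\pm)\le1/2$ for one of the signs. Apply Theorem 2.4 twice on $V\times\mathbb R$, with comparison point $(\Pi f_0,0)$ and $s+1$ in place of $s$. The additional penalty contributes at most $1/n$ to $a$, and we conclude as before. □

PROOF OF THEOREM 2.5(i). Take $\omega:=2\sigma\sqrt{(\iota-d/\varrho)\log n}$. This is of order $\tilde n^{\beta/(\alpha d)}$, so $\omega^{-\alpha d}\le C\tilde n^{-\beta}$. By (12), $\omega^\varrho/\tilde n\le C\tilde n^{-\beta/\theta}$. The first term in Proposition 6.1 satisfies
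$$\lambda\sigma^de^{\omega^2/(4\sigma^2)}\le Cn^{-d/\varrho}\sigma^d\le C(\omega^\varrho/n)^{d/\varrho}\le C\tilde n^{-\beta}.$$
Since $L$ is of order $\log n$, assumption (2) gives
$$\frac{N_X(\sqrt L/\sigma)L^d}n\le C\Big(1+\Big(\frac\omega{\log n}\Big)^\varrho\Big)\frac{(\log n)^d}n=C\Big(\frac{(\log n)^d}n+\frac{\omega^\varrho}{\tilde n}\Big).$$
As $\beta<\theta$, the right-hand side is at most $C\tilde n^{-\beta/\theta}$. □

6.2. *Strong regularization.* For $\lambda\ge1/2$, the function
$$f_T=\frac1{2\lambda n}\sum_iy_ik_\sigma(x_i,\cdot)$$
is the SVM without offset. Indeed, it minimizes $\lambda\|f\|^2+1-\frac1n\sum_iy_if(x_i)$. This expression is a lower bound for the SVM objective, with equality at $f_T$ because $|f_T|\le1$. The following proof is related to the covering arguments for kernel rules in [8].

PROOF OF THEOREM 2.5(ii). Partition $\mathbb R^d$ into congruent cubes $E_i$ of diameter $1/\sigma$ with centers $c_i$. The number $N$ of cubes meeting $X$ is at most $C\sigma^\varrho$.

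Let $\mathcal H:=\bigoplus_{j\ge0}(\mathbb R^d)^{\otimes j}$ be the Hilbert direct sum. For $x\in E_i$ put $z:=\sigma(x-c_i)$ and $\Psi(x):=e^{-|z|^2}(z^{\otimes j})_{j\ge0}$. Then $\|\Psi(x)\|_{\mathcal H}\le1$ because $|z|\le1/2$. For $v\in\mathbb R^d$ and $b:=\sigma|v-c_i|$, expanding the exponential shows that on $E_i$
$$k_\sigma(v,\cdot)=\langle\chi,\Psi(\cdot)\rangle\ \text{ with }\ \|\chi\|_{\mathcal H}\le e^{-b^2+2b},\qquad k_\sigma(v,\cdot)\ge e^{-b^2-b-1/4}.\tag{15}$$

Choose one point $v_j\in X_1\cup X_{-1}$ with $\operatorname{sign}f_T(v_j)\ne f_P(v_j)$ from every cube that contains such a point. Put
$$g:=\sum_jf_P(v_j)k_\sigma(v_j,\cdot),\qquad\bar g:=\sum_jk_\sigma(v_j,\cdot),\qquad G:=\int\bar g\,d\mu.$$
Then $\mathcal E_P(f_T)\le eG$ and $\mathbb E_T[yg]\le0$.

Since the $v_j$ lie in distinct cubes, the sums $\sum_je^{-\sigma^2|v_j-x|^2/2}$ are bounded by a constant. If $x$ and $v_j$ belong to opposite classes, then $|v_j-x|\ge\tau_x$. Hence
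$$\mathbb E_P[yg]=\int f_Pg\,d\mu\ge G-C\int e^{-\sigma^2\tau_x^2/2}d\mu\ge G-C\sigma^{-\alpha d}.\tag{16}$$

Put $b_j:=\sigma|v_j-c_i|$. By (15), $g=\langle g_i,\Psi\rangle$ on $E_i$, where $\|g_i\|_{\mathcal H}\le C$. The Cauchy–Schwarz inequality gives
$$\|g_i\|_{\mathcal H}^2\le\sum_je^{-b_j^2+5b_j}\sum_je^{-b_j^2-b_j}\le C\inf_{E_i}\bar g.$$
Since $\bar g\le C$, it follows for every $0<\delta\le1$ that
$$\sum_iP_X(E_i)\|g_i\|_{\mathcal H}^2\le C\int\bar g\,dP_X\le C(G/\delta+P_\delta).\tag{17}$$

For $R>0$, consider all functions $f$ equal to $\langle f_i,\Psi\rangle$ on each $E_i$, with $\|f_i\|_{\mathcal H}\le1$ and $\sum_iP_X(E_i)\|f_i\|_{\mathcal H}^2\le R$. Let $\Gamma_R$ be the supremum of $(\mathbb E_P-\mathbb E_T)[yf]$ over this class. Since
$$\mathbb E\big\|(\mathbb E_P-\mathbb E_T)[y\mathbf 1_{E_i}\Psi]\big\|_{\mathcal H}^2\le P_X(E_i)/n,$$
the Cauchy–Schwarz inequality gives $\mathbb E\Gamma_R\le\sqrt{RN/n}$. The centered functions are bounded by 2 and have variance at most $R$. Talagrand's inequality, in the form of [15], Theorem 5.3, gives with probability at least $1-e^{-s}$
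$$\Gamma_R\le3\mathbb E\Gamma_R+\sqrt{2sR/n}+2s/n\le5\sqrt{R(N+s)/n}+2s/n.$$

For a large constant $C_1$, let
$$\varepsilon:=C_1\Big(\sigma^{-\alpha d}+\frac{N+s}{n\delta}+\delta P_\delta\Big),\qquad R:=\varepsilon/\delta.$$
On the above event, $\Gamma_R\le7\varepsilon/\sqrt{C_1}$.

Suppose that $G\ge\varepsilon$. Then $P_\delta\le G/\delta$. By (17), the function $\varepsilon g/(C_2G)$ belongs to the class for some $C_2$ independent of $C_1$. If $C_1$ is large, (16) gives $(\mathbb E_P-\mathbb E_T)[yg]\ge G/2$, and hence $\Gamma_R\ge\varepsilon/(2C_2)$. This is a contradiction for large $C_1$.

Thus $\mathcal E_P(f_T)\le e\varepsilon$, and (4) and (12) give the assertion. □

6.3. *Hold-out selection.*

PROOF OF COROLLARY 2.7. For large $n$, the grid contains parameters within a factor 2 of those in Theorem 2.5 for sample size $\lceil n/2\rceil$, where we take $\iota:=1+d/\varrho$.

Condition on the training part. For a candidate $f$, the variable $\mathbf 1\{\operatorname{sign}f(x)\ne y\}-\mathbf 1\{f_P(x)\ne y\}$ is bounded by 1. It has mean $\mathcal E_P(f)$ and second moment at most $\mathcal E_P(f)/\delta+P_\delta$. There are $O(\log^4n)$ candidates. By Bernstein's inequality and a union bound, with probability at least $1-e^{-s}$ the validation mean of every candidate differs from $\mathcal E_P(f)$ by at most
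$$\tfrac12\mathcal E_P(f)+C\Big(\frac{s+\log\log n}{n\delta}+\delta P_\delta\Big).$$
By (4), the selected function has excess risk at most
$$3\min_f\mathcal E_P(f)+C\Big(\frac{s+\log\log n}n\Big)^\theta.$$
Since $\beta<\theta$, Theorem 2.5 completes the proof, after replacing $s$ by $s+1$. □

**7. Proof of Theorem 2.6.** We use a hypercube construction of the standard kind; compare [2]. Recall from [16], Section 2.4, that if two laws have Hellinger affinity $\mathfrak a$, then the two error probabilities of any test between them sum to at least
$$1-\sqrt{1-\mathfrak a^2}\ge\mathfrak a^2/2.\tag{18}$$

Let $\Delta:=\operatorname{diam}X\le2$ and $c_1:=\min\{1/200,\frac12(\Delta/4)^{\alpha d}\}$. Suppose we are given $0<t\le\Delta/2$, points $x_1,\dots,x_m\in X$ at mutual distances at least $t$, and a point $x_0\in X$ at distance at least $\Delta/2$ from all of them. Suppose also that $0<\kappa\le1$ satisfies
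$$c_1\kappa^\theta\le(t/2)^{\alpha d}.\tag{19}$$
Put $\delta:=\kappa^{1/(q+2)}$ and $p:=c_1\kappa/(m\delta^2)$. Then $mp\le c_1$ and $mp\delta=c_1\kappa^\theta$.

For $\epsilon\in\{-1,1\}^m$ define $P_\epsilon$ as follows. Its marginal gives mass $p$ to each of $x_1,\dots,x_m$ and the remaining mass to $x_0$. For $1\le j\le m$, we set $\eta:=(1+\epsilon_j\delta)/2$ on the open ball of radius $t/2$ about $x_j$. Elsewhere $\eta:=1$.

Tsybakov's condition holds because $mp\le\delta^q$ for finite $q$, while $\delta=1$ for $q=\infty$. We also have $\tau_{x_j}\ge t/2$ and $\tau_{x_0}\ge\Delta/4\ge1/B$. So (19) gives the geometric condition, and $P_\epsilon\in\mathcal P$.

If a classifier predicts the wrong sign at a fraction $\phi$ of the points $x_1,\dots,x_m$, its excess risk is at least $\phi c_1\kappa^\theta$. If $\epsilon$ and $\epsilon'$ differ in one coordinate, then $P_\epsilon^n$ and $P_{\epsilon'}^n$ have affinity
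$$\mathfrak a=\big(1-p+p\sqrt{1-\delta^2}\big)^n\ge(1-c_1\kappa/m)^n.$$

*The term $n^{-\beta}$.* Take $t:=\frac\Delta2n^{-\beta/(\alpha d)}$. A maximal $t$-separated subset of $X$ has at least $c_Xt^{-\varrho}$ points. At least half of them are at distance at least $\Delta/2$ from one of the two endpoints of a diameter, which we take as $x_0$. So we may choose
$$m:=\big\lceil\min\{1,c_X/2\}\,n^{1-\beta/\theta}\big\rceil,\qquad\kappa:=m/n,$$
where we used (12). Then $cn^{-\beta}\le\kappa^\theta\le2n^{-\beta}$, and (19) holds.

Here $\mathfrak a\ge1-c_1$, so the left-hand side of (18) is at least $0.9$. For uniformly random $\epsilon$ we thus have $\mathbb E\phi\ge0.45$. Hence, for some $\epsilon$,
$$P_\epsilon^n(\phi\ge0.1)\ge0.35/0.9>e^{-1}\ge e^{-s}.$$

*The confidence term.* For $s\le2$ this term is at most $2n^{-\beta}$, so let $s>2$. Take $m:=1$, $t:=\Delta/2$ and $\kappa:=\min\{1,s/n\}$, and let $x_0,x_1$ be the endpoints of a diameter. Then (19) holds, and $\mathfrak a\ge e^{-2c_1s}$. By (18), for one of the two distributions we have $\phi=1$ with probability at least $e^{-4c_1s}/4>e^{-s}$.

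Using the construction that corresponds to the larger of the two terms proves the theorem. □
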